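\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.75cm,right=2.75cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Q}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\conv}{conv}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\Line}[1]{\overline{#1}}
\newcommand{\mb}{\mathbb}
\newcommand{\eps}{\varepsilon}

\title{Counting order types by extreme and interior points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the number of simple planar order types with $n$ extreme points and $k$ interior points is $k^{2n+3k}$ up to a factor $2^{O(n+k(\log^*k)^2)}$, uniformly in $n$ and $k$. This refines the Goodman--Pollack and Alon estimate for the number of all order types. For fixed $k$, the count grows like the $n$-th power of a number of order $k^2$. We further show that for fixed $k\ge2$ the inscribable order types have growth rate exactly $k^k/(k-1)^{k-1}$, and that the abstract order types have growth rate $2^k$. These results address a counting question of Dobbins and Lee, who settled the case $k=2$.
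\end{abstract}

\section{Introduction}

Three points $a,b,c$ of the plane have positive, negative or zero \df{orientation} according to the sign of $\det(a,b,c)$, which denotes twice their signed area. Two finite point sets, or \df{configurations}, have the same \df{order type} if some bijection between them preserves all orientations. The order type is \df{simple} if no orientation is zero, and we count only simple order types. The vertices of the convex hull are the \df{extreme} points, and the remaining points are \df{interior}. Following Dobbins and Lee \cite{DL}, we call an order type \df{inscribable} if it can be realized with its extreme points on a circle. Let $T(n,k)$ be the number of simple order types with $n$ extreme and $k$ interior points, and let $I(n,k)$ be the number of those that are inscribable.

Goodman and Pollack \cite{GP} and Alon \cite{Alon} showed that there are $2^{\pm O(N)}N^{3N}$ simple order types of $N$ points; see \cite{ACGG} for a recent account. Almost all of them have few extreme points, since the average number is $4+o(1)$ by a theorem of Goaoc and Welzl \cite{GW}. At the other end of the range, $T(n,1)=\Theta(2^n/n)$ \cite{PWW}, and Dobbins and Lee proved that $T(n,2)=I(n,2)=\Theta(4^n/n^{3/2})$. They asked for the number of order types, and of abstract order types, with a fixed number $k\geq3$ of interior points \cite[Section 4.4]{DL}. Our main result is an estimate that covers the entire range.

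\begin{theorem}\label{thm_main}
There is an absolute constant $C$ such that, for all $n\ge3$ and $k\ge1$,
\[
2^{-C(n+k)}\,k^{2n+3k}\ \le\ T(n,k)\ \le\ 2^{C(n+k(\log^*k)^2)}\,k^{2n+3k}.
\]
\end{theorem}

Here $\log^*$ is the iterated logarithm. Thus an interior point contributes a factor of about $k^3$, and an extreme point contributes about $k^2$, however many extreme points there are.

Inscribability was introduced with this counting problem in mind. As reported in \cite{DL}, Goaoc suggested that better bounds might follow from placing the extreme points on a fixed curve, where each has one degree of freedom instead of two. On a circle the count does drop, and for fixed $k$ we find its exact growth rate.

\begin{theorem}\label{thm_ins}
\begin{enumerate}
\item[(a)] For all $n\ge3$ and $k\ge1$, we have $I(n,k)=2^{\pm O(n+k)}\,k^{n+3k}$.
\item[(b)] For every $k\ge2$, we have $\displaystyle\lim_{n\to\infty}I(n,k)^{1/n}=\frac{k^k}{(k-1)^{k-1}}$.
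\end{enumerate}
\end{theorem}

The known growth rates $2$ and $4$ suggest the formula $2^k$. This is the right answer for \df{abstract order types}, that is, for acyclic chirotopes of rank 3, realizable or not. Let $A(n,k)$ be the number of simple abstract order types with $n$ extreme and $k$ interior points.

\begin{prop}\label{prop_abs}
For fixed $k\ge1$, we have $A(n,k)=2^{kn}\,n^{\pm O_k(1)}$.
\end{prop}

So the inscribable, realizable and abstract order types, whose growth rates all equal $4$ when $k=2$, have growth rates of order $k$, $k^2$ and $2^k$. We record two consequences.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] For fixed $k\ge20$, the proportion $I(n,k)/T(n,k)$ is exponentially small in $n$.
\item[(b)] For fixed $0<\alpha<1$, a uniformly random simple order type of $N$ points has at least $\alpha N$ extreme points with probability $N^{-\alpha N+o(N)}$.
\end{enumerate}
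\end{corollary}

The lower bound in Theorem \ref{thm_main} comes from the following degenerate configuration.

\begin{eg}\label{eg}
The points $a_i=(2^i,4^i)$ and $b_j=(-2^{-j},4^{-j})$ lie on a parabola, and the points $q_l=(0,2^l)$ lie on its axis. The points $a_i,b_j,q_l$ are collinear exactly when $l=i-j$. If we use $k$ consecutive points $q_l$ and many points on the parabola, then most extreme points lie on $k$ such lines. After a small perturbation, these lines cut a neighborhood of the point into about $k^2/2$ regions, while they cut the parabola into only about $k$ arcs. \qed
\end{eg}

For the upper bound, Warren's theorem \cite{Warren} applied to all orientations gives $n^{\Theta(n)}$ when $k$ is fixed. However, each order type is determined by only $O(kn)$ of its orientations in that case, and the difficulty is that we do not know which ones. We use Warren's argument to select a linear number of these triples. We then describe each selected triple as the answer to a search along the convex hull, and count the outcomes of all searches together, using finer and finer samples of the extreme points.

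Section \ref{sec_lower} contains the constructions and Section \ref{sec_upper} the upper bounds, which together prove Theorems \ref{thm_main} and \ref{thm_ins}(a). Section \ref{sec_fixed} treats a fixed number of interior points and proves the remaining statements. In Section \ref{sec_concl} we say what is left open.

Throughout, $N=n+k$ and $[n]=\{1,\dots,n\}$, and $\Line{ab}$ is the line spanned by $a$ and $b$. Logarithms have base 2, and implicit constants are absolute unless subscripts say otherwise. A configuration is \df{labeled} if its extreme points are named $p_0,\dots,p_{n-1}$ counterclockwise, with $p_n=p_0$, and its interior points are named $q_1,\dots,q_k$ in any order. Let $T^*(n,k)$ and $I^*(n,k)$ count labeled order types. The order type determines the radial order around $p_0$, so
\begin{equation}\label{eq_label}
k!\,T(n,k)\le T^*(n,k)\le n\,k!\,T(n,k),
\end{equation}
and likewise for $I$.

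\section{Many order types}\label{sec_lower}

We first recall how to add points to a configuration, and then perturb Example \ref{eg}. Inserting points one at a time is the method of Goodman and Pollack \cite{GP}. Resolving the triple incidences of a degenerate configuration is a familiar way to obtain many pseudoline arrangements \cite{FV}.

\subsection{Adding points}

\begin{lemma}\label{lem_add}
There is a constant $c>0$ such that, for $n\ge3$ and $k\ge0$,
\[
T^*(n+1,k)\ge T^*(n,k)\quad\text{and}\quad T^*(n,k+1)\ge c\,(k+1)^4\,T^*(n,k).
\]
The same holds for $I^*$.
\end{lemma}

\begin{proof}
A new extreme point can be placed just beyond the edge $[p_{n-1},p_0]$, or on the corresponding arc of the circle. For the second inequality, choose a realization with generic interior points and no horizontal spanned line. Any five points contain a convex quadrilateral, so for $k\ge5$ the segments between interior points have at least $\binom k4/5$ distinct crossings. Each crossing is the lowest point of a region of the arrangement of all spanned lines, and this region lies inside the convex hull. Placing $q_{k+1}$ in different regions gives different labeled order types. For $k<5$ one region suffices.
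\end{proof}

\subsection{Perturbing a configuration on a parabola}

\begin{lemma}\label{lem_par}
Let $2\le k=2\kappa<m$ and $\rho_t=\min\{\kappa,\lfloor(t-1)/2\rfloor\}$. Then
\begin{align*}
T^*(2m,k)&\ge 9^{-k}(k!)^3(\kappa!)^2\prod_{t=1}^m\Bigl(1+\tbinom{\rho_t+1}{2}\Bigr)^2,\\
I^*(2m,k)&\ge 9^{-k}(k!)^3(\kappa!)^2\prod_{t=1}^m(1+\rho_t)^2.
\end{align*}
\end{lemma}

\begin{proof}
Take as base positions the points of Example \ref{eg} with $i,j\in[m]$ and $1\le|l|\le\kappa$. The convex hull meets the axis between the heights $2^{1-m}$ and $2^{m-1}$, so the $q_l$ are interior. We place the points near their base positions in stages $t=1,\dots,m$, keeping the $q_l$ on the axis for now. In stage $t$ we place $a_t$ and $b_t$, and then, if $t=2l\le k$, we place $q_l$ and $q_{-l}$. We assign to each point some lines spanned by earlier points:
\[
\begin{array}{llll}
a_t:&\Line{b_{t-l}q_l}\quad(1\le l\le\rho_t),\qquad& q_l:&\Line{a_{j+l}b_j}\quad(1\le j\le l),\\[2pt]
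b_t:&\Line{a_{t-l}q_{-l}}\quad(1\le l\le\rho_t),& q_{-l}:&\Line{a_jb_{j+l}}\quad(1\le j\le l).
\end{array}
\]
In base position, the lines assigned to a point are distinct and pass through it. They are transversal to the parabola and to the axis.

Each $a_t$ and $b_t$ will be confined to an open disk around its base position, and each $q_{\pm l}$ to an open segment of the axis. Take these neighborhoods so small that they are disjoint, that the disks miss the axis, and that the convex hull keeps its vertices and their order. Now go through the points from last to first. For each point $z$, shrink the neighborhoods of the earlier points until the following holds wherever those points are placed. If $z$ is extreme, its assigned lines cross each other and the parabola inside its disk. If $z$ is interior, its assigned lines cross the axis inside its segment.

We place the points in order, with all free coordinates algebraically independent. The lines assigned to a point are spanned by disjoint pairs, so the crossings just mentioned are distinct. Hence the disk of $a_t$ or $b_t$ is cut into $1+\rho_t+\binom{\rho_t}2=1+\binom{\rho_t+1}2$ regions, and the segment of $q_{\pm l}$ is cut into $l+1$ pieces. Two sequences of choices give different orientations to some triple $(a_i,b_j,q_l)$, as we see at the first point where they differ. At the end, the only collinear triples are those of three interior points.

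Next we move each interior point from $(0,z_l)$ to $(\eta\xi_l,z_l)$. For $\eta>0$, the orientations of interior triples are those of the points $(\xi_l,z_l)$. For small $\eta$, the other orientations do not change. Choose the $\xi_l$ generically, one at a time. The horizontal line of the $i$-th point meets the lines spanned by the previous points in $\binom{i-1}2$ distinct points, which leaves $\binom{i-1}2+1\ge i^2/9$ choices. This gives a factor $9^{-k}(k!)^2$. Finally, the interior points appear around $a_1$ in order of height, so renaming them gives another factor $k!$. This proves the first inequality.

For the second, keep $a_t$ and $b_t$ on the parabola, where each has $1+\rho_t$ choices. An order type whose extreme points lie on a conic is inscribable \cite[Lemma 3.1]{DL}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm_main} and \ref{thm_ins}(a)]
Put $\delta=2$ for $T$ and $\delta=1$ for $I$. By \eqref{eq_label}, it suffices to find $2^{-O(N)}k^{\delta n+4k}$ labeled order types. In Lemma \ref{lem_par} we have
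\[
1+\tbinom{\rho_t+1}2\ge\tfrac14(1+\rho_t)^2,\qquad 1+\rho_t\ge\tfrac12\min\{k,t\},\qquad \prod_{t=1}^m\min\{k,t\}\ge e^{-k}k^m,
\]
so that lemma gives $2^{-O(m)}k^{2\delta m+4k}$ labeled order types.

For general $n$ and $k$, let $m=\lfloor n/2\rfloor$ and let $k_0$ be the largest even integer that is at most $\min\{k,m-1\}$. If $k_0=0$, then $k=1$ or $n\le5$. In this case $k^{\delta n}=2^{O(k)}$, and it suffices to apply Lemma \ref{lem_add} $k$ times to a convex $n$-gon. Otherwise, Lemmas \ref{lem_par} and \ref{lem_add} give at least
\[
2^{-O(N)}\,k_0^{2\delta m+4k_0}\,(k!/k_0!)^4\ \ge\ 2^{-O(N)}\,k_0^{2\delta m}\,k^{4k}
\]
labeled order types. Since $k_0=\Omega(\min\{k,n\})$ and $(k/n)^n\le e^k$, we have $k_0^{2m}\ge2^{-O(N)}k^n$.
\end{proof}

\section{Upper bounds}\label{sec_upper}

We will often use that, for every $\lambda\ge1$,
\begin{equation}\label{eq_binom}
\sum_{j\le d}\binom Mj\le\lambda^d(1+1/\lambda)^M\le\lambda^de^{M/\lambda}.
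\end{equation}

\subsection{A local form of Warren's bound}

A \df{quadratic manifold} is a smooth submanifold of $\mb R^D$ that is the common zero set of some polynomials of degree at most 2. We allow $\mb R^D$ itself. By a theorem of Milnor \cite{Milnor}, such a set has at most $2\cdot3^{D-1}$ connected components. The next lemma is Warren's argument \cite{Warren}, stated so that it keeps track of which polynomials are used.

\begin{lemma}\label{lem_warren}
Let $V\subseteq\mb R^D$ be a quadratic manifold of dimension $d$, and let $F$ be a finite set of polynomials of degree at most 2. Let $\mathcal R$ be a family of subsets of $F$ such that the sets
\[
U_R=\{x\in V: f(x)>0\text{ for all }f\in R\},\qquad R\in\mathcal R,
\]
are nonempty and pairwise disjoint. Then there are numbers $\eps_f>0$ and subsets $S_R\subseteq R$ with the following properties.
\begin{enumerate}
\item[(i)] For each $S\subseteq F$, the set $V_S=\{x\in V:f(x)=\eps_f\text{ for all }f\in S\}$ is empty or is a quadratic manifold of dimension $d-|S|$.
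\item[(ii)] Each $U_R$ contains a connected component of the nonempty set $V_{S_R}$.
\end{enumerate}
In particular, $|S_R|\le d$, and $|\mathcal R|$ is at most $3^D$ times the number of distinct sets $S_R$.
\end{lemma}

\begin{proof}
Take the $\eps_f$ so small that every set $K_R=\{x\in V:f(x)\ge\eps_f\text{ for all }f\in R\}$ is nonempty. By Sard's theorem, almost every such choice satisfies (i). Let $S_R\subseteq R$ be maximal such that $K_R$ meets $V_{S_R}$. By maximality, $f>\eps_f$ on $K_R\cap V_{S_R}$ for every $f\in R\setminus S_R$. Thus $K_R\cap V_{S_R}$ is open and closed in $V_{S_R}$, which gives (ii). The last assertion follows from Milnor's bound and the disjointness of the $U_R$.
\end{proof}

Applying this to some polynomials and their negatives, we recover a standard bound.

\begin{corollary}\label{cor_signs}
On a quadratic manifold of dimension $d$ in $\mb R^D$, any $M$ polynomials of degree at most 2 have at most $3^D\lambda^de^{2M/\lambda}$ sign vectors without zeros, for every $\lambda\ge1$.
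\end{corollary}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm_ins}(a)]
Keep the name $p_0$, and name the other extreme points in an arbitrary order. This gives $(n-1)!\,I^*(n,k)$ different assignments of orientations. Each is determined by the at most $kN^2$ triples that contain $p_0$ or an interior point. Corollary \ref{cor_signs} for $(\mb S^1)^n\times\mb R^{2k}$, with $\lambda=kN$, gives
\[
(n-1)!\,k!\,I(n,k)\le2^{O(N)}(kN)^{n+2k}.
\]
The bound follows because $N^{n+2k}\le e^{k+2n}n^nk^{2k}$.
\end{proof}

\subsection{Queries and their answers}

Consider a labeled simple configuration. For $0\le i\le j\le n-1$, define the \df{cap} $K(i,j)=\conv\{p_i,\dots,p_j\}$. Indices outside this range are truncated to $0$ or $n-1$. For $i<j$, the point $q_l$ lies in $K(i,j)$ exactly when $\det(p_i,p_j,q_l)<0$. We use two kinds of \df{queries}, whose \df{answers} lie in $[n]$ and depend only on the labeled order type.
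\begin{itemize}
\item A \df{cap query} is a pair $(l,c)$ with $l\in[k]$ and $0\le c\le n-1$. Its answer is the least $a$ such that $q_l\in K(c-a,c+a)$.
\item A \df{ray query} is an ordered pair of distinct $l,l'\in[k]$. Its answer is the $a$ such that the ray from $q_l$ through $q_{l'}$ leaves the convex hull through the edge $[p_{a-1},p_a]$.
\end{itemize}
For an integer $s\ge1$, let $J_s$ consist of $n-1$ and the multiples of $s$ in $\{0,\dots,n-1\}$.

\begin{lemma}\label{lem_narrow}
Given a query and an interval of $w$ integers in $[n]$, one can list $O(1+w/s)$ determinants, involving only interior points and points $p_i$ with $i\in J_s$, with the following property. Whenever the answer lies in the interval, the signs of these determinants confine it to an interval of at most $2s$ integers.
\end{lemma}

\begin{proof}
Denote the answer by $\alpha$. For each multiple $a$ of $s$ in the interval, we give a test that certifies one of the statements $\alpha>a$ and $\alpha\le a+s$. These tests together confine $\alpha$ as required.

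For a cap query $(l,c)$, round the truncated indices $c-a$ and $c+a$ outward to $i,j\in J_s$. Then
\[
K(c-a,c+a)\subseteq K(i,j)\subseteq K(c-a-s,c+a+s),
\]
so the sign of $\det(p_i,p_j,q_l)$ is such a test.

For a ray query $(l,l')$, no test is needed if $a=n$. Otherwise, $\alpha\le a$ exactly when the rays from $q_l$ through $p_0,q_{l'},p_a$ are in counterclockwise order. This is decided by the three determinants formed by $q_l$ and two of these points.
\end{proof}

A linear number of queries could have $n^{\Theta(N)}$ joint answers a priori. The next lemma shows that the extreme points account for only an exponential factor.

\begin{lemma}\label{lem_answers}
Let $V\subseteq\mb R^{2k}$ be a quadratic manifold of dimension $y$, and fix at most $2N$ queries. Over all labeled simple configurations with $(q_1,\dots,q_k)\in V$, the vector of answers takes at most $n^y\,2^{O(n+k(\log^*k)^2)}$ values.
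\end{lemma}

\begin{proof}
Let $s_0=1$ and $s_{t+1}=\min\{n,4^{\sqrt{s_t}}\}$, and let $r$ be the first index with $s_r=n$. For $t<r$, the numbers $\sqrt{s_t}$ form the sequence $1,2,4,16,2^{16},\dots$. Hence $r\le\log^*n$ and $\sum_{t<r}s_t^{-1/2}\le2$.

We find the answers in rounds $t=r-1,\dots,0$. Before round $t$, each answer has been confined to an interval of at most $2s_{t+1}$ integers. Lemma \ref{lem_narrow} with $s=s_t$ provides $O(Ns_{t+1}/s_t)$ determinants in total, and we read their signs. Once the outcomes of the earlier rounds are given, these determinants are fixed polynomials on $V\times\mb R^{2n_t}$, where $n_t=|J_{s_t}|\le3n/s_t$. Apply Corollary \ref{cor_signs} with
\[
\lambda_t=\min\{r,s_t\}\,\frac{s_{t+1}}{s_t}.
\]
The number of outcomes of round $t$ is then at most
\[
9^{k+n_t}\,\lambda_t^{\,y+2n_t}\exp\bigl(O(N/\min\{r,s_t\})\bigr).
\]
We multiply these bounds, using
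\[
\prod_t\lambda_t\le r^rn,\qquad \sum_tn_t\le6n,\qquad \sum_t\frac1{\min\{r,s_t\}}\le3,\qquad \sum_tn_t\log\lambda_t\le\sum_t\frac{6n}{\sqrt{s_t}}\le12n.
\]
The last estimate holds because $\lambda_t\le s_{t+1}\le4^{\sqrt{s_t}}$. After round $0$, each answer has at most two possible values. Since $y\le2k$, the total is at most $n^y2^{O(N+kr^2)}$. If $n\le2^k$, then $r\le\log^*k+1$. Otherwise $kr^2\le(\log n)(\log^*n)^2=O(n)$.
\end{proof}

\subsection{Counting all order types}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm_main}]
To a labeled simple order type $\omega$ we associate the set $R(\omega)$ of the following polynomials on $\mb R^{2N}$. All are positive on the realizations of $\omega$.
\begin{itemize}
\item[(R1)] The determinants $\det(p_0,p_1,p_{i+1})$, $\det(p_0,p_i,p_{i+1})$ and $\det(p_{i-1},p_i,p_{i+1})$ for $i\in[n-2]$, and $\det(p_{i-1},p_i,q_l)$ for $i\in[n]$ and $l\in[k]$.
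\item[(R2)] The determinant of each triple of interior points, with the sign that makes it positive.
\item[(R3)] For each ray query $(l,l')$ with answer $a$, both $\det(q_l,q_{l'},p_a)$ and $-\det(q_l,q_{l'},p_{a-1})$.
\item[(R4)] For each $l$, the polynomial $-\det(p_i,p_j,q_l)$ for each minimal interval $[i,j]$ with $q_l\in K(i,j)$, and $\det(p_i,p_j,q_l)$ for each maximal interval $[i,j]$ with $q_l\notin K(i,j)$.
\end{itemize}

\begin{claim}\label{claim_real}
A configuration at which all members of $R(\omega)$ are positive realizes $\omega$.
\end{claim}

By (R1), the points $p_1,\dots,p_{n-1}$ are seen from $p_0$ in counterclockwise order within an angle less than $\pi$, and the resulting simple polygon has no reflex angle. So the $p_i$ form a strictly convex polygon, and the $q_l$ lie in its interior. By (R3), each line $\Line{q_lq_{l'}}$ crosses the same two edges as in $\omega$, which fixes the side on which every $p_i$ lies. Caps grow with their intervals, so (R4) fixes all signs $\det(p_i,p_j,q_l)$. The remaining triples are covered by (R2).

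\begin{claim}\label{claim_code}
There is a set of $O(kN)$ codes, independent of $\omega$, with the following property. Each member of $R(\omega)$ outside (R2) is determined by a code, together with the answer in $\omega$ to at most one query named in that code.
\end{claim}

A member of (R1) is its own code. A member of (R3) is coded by its query and one bit. For a member of (R4), put $w=j-i$ and $c=i+\lfloor w/2\rfloor$, and let $\alpha$ be the answer to the cap query $(l,c)$. Minimality or maximality of $[i,j]$ gives
\[
\lfloor w/2\rfloor\le\alpha\le\lceil w/2\rceil+1.
\]
Thus $w-2\alpha$ takes one of five values. The code consists of $(l,c)$, this value, and the sign. Together with $\alpha$, it determines $w$, $i$ and $j$. This proves the claim.

\smallskip

By Claim \ref{claim_real}, Lemma \ref{lem_warren} applies to the sets $R(\omega)$ in $\mb R^{2N}$. It remains to count the distinct sets $S=S_{R(\omega)}$. Let $S_0$ be the part of $S$ that lies in (R2). The equations $f=\eps_f$ for $f\in S_0$ involve only interior points. By (i), they define a quadratic manifold $V\subseteq\mb R^{2k}$ of dimension $y=2k-|S_0|$, and $|S\setminus S_0|\le2n+y$. By (ii), $\omega$ has a realization with $(q_1,\dots,q_k)\in V$.

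The set $S$ is determined by $S_0$, the set of codes of $S\setminus S_0$, and the answers to the queries named in these codes. Fix $y\in\{0,\dots,2k\}$.
\begin{itemize}
\item By \eqref{eq_binom} with $\lambda=k^2$, there are at most $\binom{k^3}{2k-y}\le k^{4k-2y}e^k$ choices for $S_0$.
\item By \eqref{eq_binom} with $\lambda=k$, there are at most $k^{2n+y}2^{O(N)}$ choices for the set of codes.
\item By Lemma \ref{lem_answers}, there are then at most $n^y2^{O(n+k(\log^*k)^2)}$ choices for the answers.
\end{itemize}
The product is $k^{2n+4k}(n/k)^y\,2^{O(n+k(\log^*k)^2)}$, and $(n/k)^y\le e^{2n}$. Summing over $y$ and multiplying by $3^{2N}$ bounds $T^*(n,k)$. The theorem now follows from \eqref{eq_label}.
\end{proof}

\section{Order types with a fixed number of interior points}\label{sec_fixed}

We prove Theorem \ref{thm_ins}(b) by relating inscribed configurations to $k$-ary trees, and then turn to abstract order types. The idea is to slide the extreme points along the circle until they block one another. It is in the spirit of Viennot's heaps of pieces \cite{Viennot} and of the enumeration of deformed braid arrangements by trees \cite{PS,Bernardi}. The constant $k^k/(k-1)^{k-1}$ is the reciprocal of Shearer's threshold in the local lemma \cite{Shearer}.

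\subsection{Sliding points along the circle}

Fix $k\ge2$, and let $q=(q_1,\dots,q_k)$ be points of the open unit disk in $\mb C$. As in \cite{DL}, we use the projection of $\mb S^1$ through $q_l$, which is the M\"obius transformation
\[
f_l(z)=\frac{z-q_l}{\overline{q_l}z-1}.
\]
It is an orientation preserving involution of $\mb S^1$ without fixed points. Let $f_0$ be the identity. A \df{word} of length $t\ge1$ is a composition $f_{l_1}\circ\dots\circ f_{l_t}$ with $l_i\in[k]$ and $l_i\ne l_{i+1}$. We call $q$ \df{free} if no word is the identity. Let $G$ be the multigraph on $\mb S^1$ in which an edge of \df{color} $l\in[k]$ joins $v$ and $f_l(v)$.

\begin{lemma}\label{lem_free}
Almost every $q$ is free. If $q$ is free, then each component of $G$ contains at most one cycle, and only countably many components contain a cycle.
\end{lemma}

\begin{proof}
Suppose the $q_l$ are close to distinct points of $\mb S^1$. Then there are disjoint short arcs $A_l$ such that $f_l$ maps the complement of $A_l$ into $A_l$. Every word sends a point outside these arcs into one of them, so $q$ is free. Hence, for each word, being the identity is a nontrivial polynomial condition on $q$. This proves the first statement.

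For free $q$, the non-backtracking closed walks at $v$ correspond to the words that fix $v$. So the fundamental group of the component of $v$, which is a free group, is isomorphic to a group of M\"obius transformations with a common fixed point. Such a group is solvable, and a solvable free group is trivial or cyclic. The last statement holds because a word has at most two fixed points.
\end{proof}

Let $x_1,\dots,x_n$ be distinct points of $\mb S^1$, indexed in any order, with $f_l(x_i)\ne x_j$ for all $i,j$ and all $l\in[k]$. Their \df{pattern} consists of the cyclic orders of the $2n$ points $x_j,f_l(x_j)$, one for each $l\in[k]$. It carries the same information as the orientations of the triples with at least two points $x_j$.

Fix a finite nonempty set of \df{walls} in $\mb S^1$, different from the $x_j$. Lift each $x_j$ to an angle $\theta_j\in\mb R$. Collect all true inequalities of the forms
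\[
\theta_j>g(\theta_i)\qquad\text{and}\qquad\theta_j>\phi,
\]
where $g:\mb R\to\mb R$ is a continuous lift of one of $f_0,\dots,f_k$, and $\phi$ is a lift of a wall. Finitely many of them imply the rest. Replace $>$ by $\ge$ and regard the $\theta_j$ as unknowns. The solution set is closed and bounded below. Since each $g$ is increasing, it is also closed under coordinatewise minimum. So there is a least solution $\mu$. We call the point $v_j\in\mb S^1$ with angle $\mu_j$ the \df{site} of the index $j$.

The inverse of a lift of $f_l$ is again a lift of $f_l$. Therefore passing from the $x_j$ to the $v_j$ preserves each cyclic order of the pattern, except that some runs of consecutive points collapse. In this way the indices at one site inherit a linear order. So do the indices at the two ends of an edge of $G$ taken together, and this \df{edge order} is the same when seen from either end. The pattern is determined by the edge orders and by the cyclic orders, with ties, of the points $v_j,f_l(v_j)$.

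\begin{lemma}\label{lem_parent}
If a site $v$ is not a wall, then there is a color $c(v)$ such that the first index in the order of the edge of color $c(v)$ at $v$ belongs to the other end of that edge.
\end{lemma}

\begin{proof}
Let $j$ be the first index at $v$. Since $\mu_j$ cannot be decreased, some inequality with $\mu_j$ on its larger side is tight. It does not come from a wall, and it does not come from $f_0$ because $j$ is first. So it comes from some $f_l$ with $l\in[k]$. Then an index at $f_l(v)$ precedes $j$ in the edge order.
\end{proof}

We fix such a color for each site $v$ that is not a wall. We call $f_{c(v)}(v)$ the \df{parent} of $v$, and the edge between them its \df{parent edge}. No edge is the parent edge of both of its ends.

\subsection{Counting inscribable order types}

\begin{proof}[Proof of Theorem \ref{thm_ins}(b)]
We compare $I(n,k)$ with $\binom{kn}n$, whose $n$-th root tends to $k^k/(k-1)^{k-1}$.

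\smallskip
\df{The upper bound.} Fix $L\ge2$. Take an inscribed realization of an order type, and index its extreme points $x_1,\dots,x_n$ arbitrarily. After a perturbation, $q$ is free and no $x_j$ is fixed by a word. Put a wall immediately counterclockwise of each fixed point of each word of length at most $L$, and one more wall anywhere. By Lemma \ref{lem_free}, we may choose the walls in distinct acyclic components of $G$. There are $O_{k,L}(1)$ walls. The site $v_j$ lies on the arc from the last wall before $x_j$ to $x_j$, so no site is fixed by a word of length at most $L$.

Consider a component, with $h$ vertices, of the subgraph of $G$ induced by the sites. If it contains a wall, then it is a tree with $h-1$ parent edges. Otherwise it has $h$ parent edges and at most one cycle. In both cases every edge is a parent edge. In the second case there is exactly one cycle, it is traced by passing from sites to their parents, and its length exceeds $L$.

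On each cycle choose a \df{cut site} such that this site and its parent carry at most a fraction $2/L$ of the indices on the cycle. In total, the cut sites and their parents carry at most $2n/L$ indices.

Give each index $j$ whose site is not a wall a \df{pointer} $(i,l)$, whose color is $l$, as follows.
\begin{itemize}
\item If $v_j$ is a cut site and $j$ is not first there, let $i$ be the predecessor of $j$ at $v_j$, and let $l=0$.
\item Otherwise, let $i$ be the predecessor of $j$ in the order of the parent edge of $v_j$, and let $l=c(v_j)$. The predecessor exists by Lemma \ref{lem_parent}.
\end{itemize}
Pointers of nonzero color are distinct, because the site of $i$ lies on only one edge of each color. We have $v_j=v_i$ if $l=0$ or if the pointer of $i$ also has color $l$. In all other cases $v_j=f_l(v_i)$.

Following pointers leads to a wall or to a cycle of pointers. A path of pointers can leave a cut site only through its first index, so there is exactly one cycle of pointers for each cycle of sites. A site on it is a fixed point of the word read along the cycle.

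The \df{record} of the configuration consists of the following data.
\begin{enumerate}
\item[(i)] The ordered list of indices at each wall, the set of indices at cut sites, and all pointers.
\item[(ii)] For each cut site, the way in which the order of its parent edge interleaves the indices at the two ends, using one bit per index.
\item[(iii)] For each cycle, one bit saying whether the cut site is the first or second fixed point of its word, counterclockwise from $1\in\mb S^1$.
\end{enumerate}

\begin{claim}\label{claim_records}
There are at most $n!\binom{kn}n\,n^{O_{k,L}(1)}\,2^{O(n\log L/L)}$ records.
\end{claim}

The lengths of the lists can be chosen in $n^{O_{k,L}(1)}$ ways. By \eqref{eq_binom}, there are $2^{O(n\log L/L)}$ choices for the set of indices at cut sites, the subset with pointers of color $0$, and the bits. One choice per index remains. An entry of a list or a pointer of color $0$ has at most $n$ values, and the other pointers are distinct elements of $[n]\times[k]$. Every factor of $kn(kn-1)\cdots(kn-n+1)=n!\binom{kn}n$ is at least $n$, so this product bounds the remaining choices.

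\begin{claim}\label{claim_patterns}
Each record arises from at most $n^{O_{k,L}(1)}$ patterns.
\end{claim}

Fix a record. It expresses each $v_j$ as the image of a wall, or of a specified fixed point of a word, under a word or the identity. All these words have length at most $n$, so their coefficients are polynomials of degree at most $n$ in the coordinates of $q$. The cyclic order, with ties, of any three points $f_l(v_j)$ is thus described by a first-order formula in $q$ and the walls. This formula has $O_{k,L}(1)$ variables and polynomials, of degree $O(n)$.

We use two standard facts about a bounded number of real variables \cite[Chapters 7 and 14]{BPR}. Such a formula is equivalent to a Boolean combination of sign conditions on $n^{O_{k,L}(1)}$ polynomials of degree $n^{O_{k,L}(1)}$. Moreover, $M$ polynomials of degree at most $\Delta$ have $(M\Delta)^{O_{k,L}(1)}$ sign vectors. Consequently there are $n^{O_{k,L}(1)}$ possibilities for the cyclic orders, with ties, of the points $v_j,f_l(v_j)$.

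It remains to recover the edge orders. The record gives the order at each wall and each cut site. For any other site $v$, the order at its parent and the pointers from $v$ determine the order of its parent edge, and hence the order at $v$. Every site is reached in this way from a wall or a cut site. The parent edges of cut sites are then handled by (ii). This proves the claim.

\smallskip

The two claims bound the number of patterns. Dividing by $(n-1)!$ leaves those indexed counterclockwise. Such a pattern, the answers to the ray queries, and the orientations of the interior triples determine the order type. Therefore
\[
I(n,k)\le\binom{kn}n\,n^{O_{k,L}(1)}\,2^{O(n\log L/L)}.
\]
Letting $n\to\infty$ and then $L\to\infty$ gives the upper bound.

\smallskip
\df{The lower bound.} Fix a free $q$ in general position near the center of the disk, and a single wall $o$ in an acyclic component of $G$. Consider rooted trees with $n$ nodes in which every node has at most one child of each color $l\in[k]$. Their number is the Fuss--Catalan number $\binom{kn}n/((k-1)n+1)$.

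Given such a tree, give its root color $1$. Number the nodes $1,\dots,n$ in depth-first preorder, always visiting last the child that has the color of the current node. Let $w_1$ be the identity. For a child $j$ of $i$ with color $l$, let $w_j=w_i$ if $i$ also has color $l$, and let $w_j=f_l\circ w_i$ otherwise. Each $w_j$ is a word or the identity. For small $\eta>0$, let $x_j$ be the image under $w_j$ of the point obtained by rotating $o$ counterclockwise through the angle $j\eta$.

We claim that the pattern, with only the root marked, determines the tree. The wall immediately precedes $x_1$, so the marked pattern determines the system of inequalities, and hence the sites and the edge orders. Letting $\eta\to0$ gives a solution of the system. In this solution the inequality between the root and the wall is tight, and so is the inequality between each node and its parent in the tree. Hence it is the least solution, and $v_j=w_j(o)$.

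The color $l$ of $j$ can be read from $v_j$. It is the color of the first edge on the path from $v_j$ to $o$, or $1$ if $v_j=o$. Since the component of $o$ is a tree, every edge order agrees with the numbering of the nodes. Suppose $j$ is a child of $i$. The nodes numbered between $i$ and $j$ descend from children of $i$ whose colors differ from $l$ and from the color of $i$. Their sites lie in branches of $G$ that leave $v_i$ by colors other than $l$. Thus $i$ is the predecessor of $j$ in the order of the edge of color $l$ at $v_j$, which proves the claim.

Finally, add three generic points of the circle whose triangle contains all the $q_l$. The result is a simple inscribed configuration with $n+3$ extreme and $k$ interior points. Its order type determines the tree once we identify the three new points, the root, and the names of the $q_l$. Hence
\[
I(n+3,k)\ge\frac1{k!\,(n+3)^4\,((k-1)n+1)}\binom{kn}n.\qedhere
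\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (a), let $\kappa=\lfloor k/2\rfloor$. Lemmas \ref{lem_add} and \ref{lem_par} give
\[
\liminf_{n\to\infty}T(n,k)^{1/n}\ge1+\tbinom{\kappa+1}2.
\]
For $k\in\{20,21\}$ this is $56$, while $k^k/(k-1)^{k-1}<55.8$. For $k\ge22$ it exceeds $e(2\kappa+1)\ge ek>k^k/(k-1)^{k-1}$.

For (b), Theorem \ref{thm_main} gives $T(n,N-n)\le N^{3N-n+o(N)}$ uniformly in $n$, with equality for $n=\lceil\alpha N\rceil$. Sum over $n\ge\alpha N$ and divide by the total number $2^{\pm O(N)}N^{3N}$.
\end{proof}

\subsection{Counting abstract order types}

We use a criterion of Felsner and Weil \cite{FW}. An assignment $\sigma$ of signs to the increasing triples of an ordered set defines a simple abstract order type if, for all $t<u<v<w$, the sequence $\sigma(tuv),\sigma(tuw),\sigma(tvw),\sigma(uvw)$ changes sign at most once. As in \cite{DL}, the count reduces to plane partitions.

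\begin{proof}[Proof of Proposition \ref{prop_abs}]
Simple abstract order types with at most two interior points are realizable \cite[Section 4.3]{DL}. So there are at most $T^*(n,1)=O(2^n)$ choices for the orientations $(p_i,p_j,q_l)$ for each $l$. The triples with two interior points are determined by the ray queries, which have at most $n^{k^2}$ joint answers. There are $O_k(1)$ choices for the interior triples. This gives the upper bound.

For the lower bound, let $m=\lfloor n/2\rfloor\ge2$. Take points $a_1,\dots,a_m$ on the right half and $b_1,\dots,b_{n-m}$ on the left half of the parabola $y=x^2$, each numbered by increasing height. Take generic interior points $q_1,\dots,q_k$ very close to the axis and not close to each other, with both coordinates increasing. Order all points from left to right. Let $\pi:[m]\times[n-m]\to\{0,\dots,k\}$ be weakly increasing in each argument, with $\pi(1,\cdot)=0$ and $\pi(m,\cdot)=k$. Declare $\sigma(b_jq_la_i)$ positive exactly when $l\le\pi(i,j)$, and keep all other orientations.

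The affected quadruples have the forms $b'bqa$, $bqq'a$ and $bqaa'$. Their sign sequences are
\[
(+,+,\sigma(b'qa),\sigma(bqa)),\qquad(+,\sigma(bqa),\sigma(bq'a),-),\qquad(\sigma(bqa),\sigma(bqa'),+,+),
\]
and all three are monotone. So $\sigma$ is an abstract order type. The boundary conditions on $\pi$ keep the $q_l$ on the inner side of the top and bottom edges, so the extreme points are unchanged. By MacMahon's formula \cite{MacMahon}, the number of functions $\pi$ is
\[
\prod_{l=0}^{k-1}\frac{(n-2+l)!\;l!}{(m-2+l)!\,(n-m+l)!}\ \ge\ 2^{kn}n^{-O_k(1)}.
\]
Forgetting the labels loses a factor of at most $n\,k!$.
\end{proof}

\section{Concluding remarks}\label{sec_concl}

\subsection{The iterated logarithm}

Theorem \ref{thm_main} determines $T(n,k)$ up to a factor $2^{O(N)}$ when $n\ge k(\log^*k)^2$. When $n\le k/\log k$, our lower bound and the estimate for all order types give the same precision. In between, our bounds are further apart, because the interior points are counted again in each round of Lemma \ref{lem_answers}.

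\begin{Q}
Is $T(n,k)=2^{\pm O(n+k)}k^{2n+3k}$ for all $n$ and $k$?
\end{Q}

\subsection{Exact growth rates}

We found the exact growth rates of the inscribable and abstract order types, but only the order of magnitude of the rate for realizable ones. We also did not determine the subexponential factors. For $k=3$, all limit points of $T(n,3)^{1/n}$ lie between $27/4$ and $8$.

\begin{Q}
Does $T(n,k)^{1/n}$ converge for each $k\ge3$? What is the limit for $k=3$?
\end{Q}

The number 20 in Corollary \ref{cor}(a) reflects only the constants in Lemma \ref{lem_par}.

\begin{Q}
For every fixed $k\ge3$, are almost all simple order types with $k$ interior points uninscribable?
\end{Q}

\begin{thebibliography}{99}

\bibitem{ACGG} X. Allamigeon, Y. Chen, S. Gaubert and X. Goaoc. The number of tropical order types and coherent matching fields. arXiv:2610.40622, 2026.

\bibitem{Alon} N. Alon. The number of polytopes, configurations and real matroids. \emph{Mathematika} 33 (1986), 62--71.

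\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}, second edition. Springer, 2006.

\bibitem{Bernardi} O. Bernardi. Deformations of the braid arrangement and trees. \emph{Adv. Math.} 335 (2018), 466--518.

\bibitem{DL} M. G. Dobbins and S. Lee. Inscribable order types. arXiv:2206.01253, 2022.

\bibitem{FV} S. Felsner and P. Valtr. Coding and counting arrangements of pseudolines. \emph{Discrete Comput. Geom.} 46 (2011), 405--416.

\bibitem{FW} S. Felsner and H. Weil. Sweeps, arrangements and signotopes. \emph{Discrete Appl. Math.} 109 (2001), 67--94.

\bibitem{GW} X. Goaoc and E. Welzl. Convex hulls of random order types. \emph{J. ACM} 70 (2023). arXiv:2003.08456.

\bibitem{GP} J. E. Goodman and R. Pollack. Upper bounds for configurations and polytopes in $\mb R^d$. \emph{Discrete Comput. Geom.} 1 (1986), 219--227.

\bibitem{MacMahon} P. A. MacMahon. \emph{Combinatory Analysis}, volume 2. Cambridge University Press, 1916.

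\bibitem{Milnor} J. Milnor. On the Betti numbers of real varieties. \emph{Proc. Amer. Math. Soc.} 15 (1964), 275--280.

\bibitem{PWW} A. Pilz, E. Welzl and M. Wettstein. From crossing-free graphs on wheel sets to embracing simplices and polytopes with few vertices. \emph{Discrete Comput. Geom.} 64 (2020), 1067--1097.

\bibitem{PS} A. Postnikov and R. P. Stanley. Deformations of Coxeter hyperplane arrangements. \emph{J. Combin. Theory Ser. A} 91 (2000), 544--597.

\bibitem{Shearer} J. B. Shearer. On a problem of Spencer. \emph{Combinatorica} 5 (1985), 241--245.

\bibitem{Viennot} G. X. Viennot. Heaps of pieces, I: basic definitions and combinatorial lemmas. In \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, Springer, 1986, 321--350.

\bibitem{Warren} H. E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.} 133 (1968), 167--178.

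\end{thebibliography}

\end{document}
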